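\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\s}{\sigma}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\heat}{(\partial_\tau-\mathcal{L})}

\begin{document}
\title[A disc barrier for the $L^p$ Christoffel-Minkowski flow]{A disc barrier and a short proof of convergence for the even $L^p$ Christoffel-Minkowski flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of R.~Zhang: under a convexity condition on the even function $\psi$, an origin-symmetric uniformly convex hypersurface in $\R^{n+1}$ expanding with speed $\psi\s_k(\lambda)^\alpha$, $\alpha>1/k$, converges after normalisation to the solution of the $L^p$ Christoffel-Minkowski problem with $p=1+1/\alpha$. The support function is bounded from below by comparison with a flat $(k+1)$-dimensional disc, without a gradient estimate. One test function then gives both bounds on the principal radii, without prior lower bounds on the speed or estimates of the nonlocal term.
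\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
\subsection{An anisotropic expanding flow}
Let $M_0\subset\R^{n+1}$ be a smooth, closed, uniformly convex hypersurface with the origin in its interior, given by an embedding $X_0$. We study the flow
\begin{equation}\label{flow}
\partial_tX=\psi(\nu)\,\s_k(\lambda)^{\alpha}\,\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $\alpha>0$, $\nu$ is the outer unit normal, $\psi$ is a positive smooth function on $\Sn$, and $\s_k(\lambda)$ is the $k$-th elementary symmetric function of the principal radii $\lambda_1\le\dots\le\lambda_n$. For $\psi\equiv1$ the rescaled hypersurfaces become round, by the work of Gerhardt \cite{Ger90,Ger14} and Urbas \cite{U91}.

Let $g$, $\nabla$ and $d\mu$ be the standard metric, the connection and the rotation invariant probability measure of $\Sn$. For a function $u$ on $\Sn$ put
\[
W_u=\nabla^2u+ug,\qquad V(u)=\int_{\Sn}u\,\s_k(W_u)\,d\mu,
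\]
and write $m=k\alpha$. The principal radii of a hypersurface with support function $U$ are the eigenvalues of $W_U$, and \eqref{flow} is equivalent to the parabolic equation
\begin{equation}\label{U}
\partial_tU=\psi\,\s_k(W_U)^\alpha
\end{equation}
(see \cite{U91}). We use the normalisation of \cite{Z23}:
\[
s(t)=V(U(\cdot,t))^{\frac1{k+1}},\qquad u=\frac Us,\qquad \tau=\int_0^ts^{m-1}\,dt .
\]
Then $V(u)=1$, and the first variation formula $\frac d{dt}V(U)=(k+1)\int\partial_tU\,\s_k(W_U)\,d\mu$ gives
\begin{equation}\label{nflow}
\partial_\tau u=\Phi-\eta u,\qquad\text{where}\quad \Phi=\psi\,\s_k(W_u)^\alpha,\quad \eta=\int_{\Sn}\Phi\,\s_k(W_u)\,d\mu=\frac{d\log s}{d\tau}>0 .
\end{equation}
Stationary solutions of \eqref{nflow} satisfy, for a constant $c>0$,
\begin{equation}\label{lp}
u^{1-p}\s_k(W_u)=c\,\tilde\psi,\qquad p=1+\frac1\alpha,\quad \tilde\psi=\psi^{-1/\alpha}.
\end{equation}

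Equation \eqref{lp} is the $L^p$ Christoffel-Minkowski problem of the Brunn-Minkowski-Firey theory \cite{L93}. Under a convexity condition on the data it was solved by Guan and Ma \cite{GM03} for $p=1$, by Hu, Ma and Shen \cite{HMS04} for $p\ge k+1$, and by Guan and Xia \cite{GX18} for $1<p<k+1$ and even data. These works use the constant rank theorem. Flow proofs for $p\ge k+1$ were given by Ivaki \cite{Iva19} and by Sheng and Yi \cite{SY20}; see also \cite{DL22}. The range $1<p<k+1$ corresponds to $\alpha>1/k$. It is covered by the following theorem of Zhang, of which we give a new proof.

\begin{thm}[{\cite[Theorem 1.1]{Z23}}]\label{main}
Let $1\le k\le n-1$ and $\alpha>1/k$. Let $\psi$ be a positive, smooth, even function on $\Sn$ with
\begin{equation}\label{cond}
\nabla^2f+fg>0,\qquad f=\psi^{\frac1{1+k\alpha}},
\end{equation}
and let $M_0$ be smooth, closed, uniformly convex and origin-symmetric. Then \eqref{flow} has a unique smooth, uniformly convex solution on a maximal interval $[0,T^*)$, and $T^*<\infty$. The normalised solution $u$ exists for all $\tau\ge0$ and converges in $C^\infty(\Sn)$ to an even function $u_\infty>0$ with $W_{u_\infty}>0$. The limit solves \eqref{lp} for some $c>0$, and it is the only positive smooth solution for that $c$.
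\end{thm}

Choosing $\alpha=1/(p-1)$ and $\psi=\tilde\psi^{-\alpha}$, and rescaling the limit, we recover the existence theorem of Guan and Xia in the case of strict convexity.

\begin{cor}[\cite{GX18}]
Let $1\le k\le n-1$, $1<p<k+1$ and $c>0$. If $\tilde\psi$ is positive, smooth and even, and $f=\tilde\psi^{-1/(k+p-1)}$ satisfies $W_f>0$, then \eqref{lp} has exactly one positive smooth solution. It is even and uniformly convex.
\end{cor}

The main difficulty in Theorem \ref{main} is the positive lower bound for $u$. Zhang obtains it from a parabolic version of the weighted gradient estimate $|\nabla u|^2\le Cu^\gamma$ of \cite{GX18}, followed by an argument with plane sections. For elliptic problems, Hu and Ivaki \cite{HI24} found a simpler route that uses a lemma of Chou and Wang \cite{CW00} on touching ellipses, and John's ellipsoid is used for the same purpose in \cite{MWW24,HHY26}. All these arguments start from a weighted gradient estimate.

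Our proof differs from that of \cite{Z23} in two places.

\emph{The gradient estimate is replaced by a barrier.} A normalised body is bounded and has $V=1$, so it contains a $(k+1)$-dimensional disc of definite radius. Wherever a parallel body of such a disc touches the hypersurface from inside, $k$ principal radii are at least the radius of the disc. The speed there has a definite size however thin the body is, so the body cannot stay thin.

\emph{Both curvature bounds come from one test function.} We apply the maximum principle to $\log(v/u)+A|X|^2/2$, first with $v=\Phi$ and $A$ small, then with $v=1/\lambda_1$ and $A$ large. In both cases $\eta$ has a favourable sign. The lower bound for the speed and the two bounds for $\eta$, which are separate lemmas in \cite{Z23}, are therefore not needed beforehand.

The remaining ingredients are known, and we include their proofs apart from classical convex geometry and regularity theory. The monotone quantity and the upper bound for $u$ are those of \cite{Z23}. The upper bound for the speed, the use of $|X|^2$ in test functions, and the way \eqref{cond} enters follow Ivaki \cite{Iva19}. Lemma \ref{alg} is the inverse concavity inequality of Urbas \cite{U91} with one more term retained, in the spirit of Andrews \cite{And07}. The uniqueness argument is Lutwak's \cite{L93}.

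\begin{rem}
The convergence statement also appears in the earlier preprint \cite{CTX19}. There the lower bound for $u$ is deduced from the assertion that the support functions of bodies collapsing into a proper subspace tend to zero almost everywhere. This fails for bodies collapsing to a disc, so that step needs a further argument, such as Theorem \ref{lower}.
\end{rem}

Section \ref{sec:2} contains the monotone quantity, the facts we quote from convex geometry, and the evolution equations. The barrier is in Section \ref{sec:3}, the curvature and higher order estimates are in Section \ref{sec:4}, and convergence is proved in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}
From now on the hypotheses of Theorem \ref{main} are in force. Since \eqref{U} is strictly parabolic where $W_U>0$, it has a unique smooth, uniformly convex solution on a maximal interval $[0,T^*)$. This solution increases in $t$, and it is even by uniqueness. Let $K_t$ be the convex body with support function $U(\cdot,t)$, and let $[0,\tau^*)$ be the corresponding interval of normalised time. The letter $C$ denotes positive constants depending only on $n,k,\alpha,\psi$ and $M_0$.

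\begin{lem}\label{mono}
Let $\J(u)=\int_{\Sn}\tilde\psi u^p\,d\mu$, $q=\Phi/u$ and $d\omega=u\,\s_k(W_u)\,d\mu$. Along \eqref{nflow},
\begin{equation}\label{dJ}
\frac{d}{d\tau}\J(u)=p\int_{\Sn}\big(q^{-1/\alpha}-\eta^{-1/\alpha}\big)(q-\eta)\,d\omega\le0,
\end{equation}
and the integral vanishes only if $q\equiv\eta$.
\end{lem}
\begin{proof}
We have $\partial_\tau u=(q-\eta)u$ and $\tilde\psi u^p\,d\mu=q^{-1/\alpha}d\omega$. Also $\int(q-\eta)\,d\omega=0$, because $\omega$ has total mass $V(u)=1$. This gives the identity. The integrand is negative wherever $q\ne\eta$.
\end{proof}

\begin{cor}\label{upper}
The normalised solution satisfies $u\le C$.
\end{cor}
\begin{proof}
If $u(\cdot,\tau)$ is largest at $x_0$, the normalised body contains the points $\pm u(x_0)x_0$. Hence $u(x)\ge u(x_0)|\langle x,x_0\rangle|$, and $u(x_0)^p\le C\J(u(\cdot,\tau))\le C\J(u(\cdot,0))$.
\end{proof}

We quote three standard facts; see \cite{Sch14}. Let $\Gamma_k$ be the component of $\{\s_k>0\}$ that contains the positive definite matrices.
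\begin{enumerate}
\item[(a)] If $u$ is the support function of $K$, then $V(u)$ is the $(k+1)$-th intrinsic volume of $K$, up to a positive factor depending on $n$ and $k$. This intrinsic volume is monotone under inclusion, and for a box with edges $\ell_1,\dots,\ell_{n+1}$ it equals $\s_{k+1}(\ell)$.
\item[(b)] (John) For each origin-symmetric convex body $K\subset\R^{n+1}$ there is an ellipsoid $\mathcal E$ centred at the origin with $\mathcal E\subset K\subset\sqrt{n+1}\,\mathcal E$.
\item[(c)] (Aleksandrov-Fenchel) If $u,v$ are positive and smooth and $W_u,W_v\in\Gamma_k$, then
\begin{equation}\label{AF}
\int_{\Sn}v\,\s_k(W_u)\,d\mu\ge V(v)^{\frac1{k+1}}V(u)^{\frac k{k+1}} .
\end{equation}
\end{enumerate}
For support functions, \eqref{AF} is classical. In general, the mixed integrals with $j$ entries $v$ and $k+1-j$ entries $u$ are positive by G\aa rding's inequality and log-concave in $j$ by \cite{GMTZ10}, which gives \eqref{AF}. We use the general case only to allow nonconvex solutions in the uniqueness statement.

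\subsection{Evolution equations}
Write $b=W_u$, and denote covariant derivatives of functions and of $b$ by subscripts. Upper indices denote derivatives with respect to the entries of $b$. Put
\[
\mathcal L=\Phi^{ij}\nabla^2_{ij},\qquad \T=\sum_i\Phi^{ii},\qquad \rho^2=u^2+|\nabla u|^2 .
\]
Thus $\rho$ is the length of the normalised position vector $ux+\nabla u$, and $\max\rho=\max u$.

At a given point we always use an orthonormal frame in which $b=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, with $\lambda_1\le\dots\le\lambda_n$. Then $(\Phi^{ij})$ is diagonal, and
\begin{equation}\label{euler}
\Phi^{ii}=\alpha\Phi\,\frac{\s_{k-1}(\lambda|i)}{\s_k}>0,\qquad \sum_i\Phi^{ii}\lambda_i=m\Phi ,
\end{equation}
where $(\lambda|i)$ means that $\lambda_i$ is omitted. The tensor $b_{ijl}$ is totally symmetric, and the Ricci identity gives
\begin{equation}\label{ricci}
b_{11ii}=b_{ii11}+\lambda_1-\lambda_i .
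\end{equation}

\begin{lem}\label{evol}
Along \eqref{nflow},
\begin{align}
\heat u&=(1-m)\Phi+(\T-\eta)u,\label{ev-u}\\
\heat\Phi&=(\T-m\eta)\Phi,\label{ev-Phi}\\
\heat\frac{\rho^2}2&=\big((1+m)u+\langle\nabla u,\nabla\log\psi\rangle\big)\Phi-\eta\rho^2-\sum_i\Phi^{ii}\lambda_i^2.\label{ev-rho}
\end{align}
\end{lem}
\begin{proof}
The first two equations follow from \eqref{euler}, since $\mathcal Lu=m\Phi-\T u$ and $\partial_\tau b=W_\Phi-\eta b$. For the third, $(\rho^2/2)_i=\sum_jb_{ij}u_j$, so
\[
(\rho^2/2)_{ii}=\sum_jb_{iij}u_j+\lambda_i(\lambda_i-u).
\]
Combine this with $\partial_\tau(\rho^2/2)=u\Phi+\langle\nabla u,\nabla\Phi\rangle-\eta\rho^2$ and $\Phi_j=\Phi(\log\psi)_j+\sum_i\Phi^{ii}b_{iij}$.
\end{proof}

\section{The lower bound of the support function}\label{sec:3}
In this section we work with the unnormalised solution $U$. We use Hamilton's observation that a spatial maximum or minimum is locally Lipschitz in $t$, and that for almost every $t$ its derivative is the time derivative at any point where it is attained.

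\subsection{A disc barrier}
Let $x_E$ denote the orthogonal projection of $x$ to a linear subspace $E\subset\R^{n+1}$.

\begin{lem}\label{disc}
Suppose that $\dim E=k+1$ and that $K_{t_0}$ contains the disc $\{y\in E:|y|\le r\}$, $r>0$. Then
\[
U(x,t)\ge r|x_E|+(\min\psi)\,r^m(t-t_0)\qquad\text{for }x\in\Sn,\ t_0\le t<T^*.
\]
\end{lem}
\begin{proof}
The disc has support function $h(x)=r|x_E|$. Put $\delta(t)=\min_{\Sn}(U(\cdot,t)-h)$. Since $U$ increases in time, $\delta\ge0$ for $t\ge t_0$.

Let the minimum be attained at $x$. We claim that $x_E\ne0$. Otherwise, for a unit vector $e\in E$, we have $h=r|\sin\vartheta|$ on the great circle $x\cos\vartheta+e\sin\vartheta$. This is impossible, because a smooth function minus $r|\sin\vartheta|$ cannot have a minimum at $\vartheta=0$.

So $h$ is smooth near $x$, and $W_U\ge W_h+\delta g\ge W_h$ at $x$. The form $W_h$ is the restriction to $x^\perp$ of the Euclidean Hessian of $y\mapsto r|y_E|$. On the $k$-dimensional space $E\cap x^\perp=E\cap x_E^\perp$ we therefore have
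\[
W_U(\xi,\xi)\ge W_h(\xi,\xi)=\frac{r}{|x_E|}|\xi|^2\ge r|\xi|^2 .
\]
Hence $k$ eigenvalues of $W_U$ are at least $r$. The others are positive, so $\s_k(W_U)\ge r^k$ at $x$. It follows that $\delta'\ge(\min\psi)r^m$ almost everywhere, and we integrate.
\end{proof}

\begin{thm}\label{lower}
There are constants $c_0,C_0>0$ such that $c_0\le u\le\rho\le C_0$ on $\Sn\times[0,\tau^*)$.
\end{thm}
\begin{proof}
Let $R(t)=\max U(\cdot,t)$. Corollary \ref{upper} gives $R\le Cs$, and (a) gives $s\le CR$. It therefore suffices to prove $U(\cdot,t)\ge R(t)/C$.

Let $r_1\ge\dots\ge r_{n+1}$ be the semi-axes of the ellipsoid given by (b) for $K_t$. Then $r_1\le R$, and $K_t$ lies in a box with edges $2\sqrt{n+1}\,r_i$. By (a),
\[
R^{k+1}\le CV(U)\le C\s_{k+1}(r_1,\dots,r_{n+1})\le CR^k\,r_{k+1}.
\]
Thus every $K_t$ contains a $(k+1)$-dimensional disc of radius $R(t)/C$ centred at the origin.

Now fix $t$. If $R(t)\le2R(0)$, then $U(\cdot,t)\ge\min U(\cdot,0)\ge R(t)/C$. Otherwise choose $t_0<t$ with $R(t_0)=R(t)/2$. At a maximum point of $U$ we have $W_U\le Rg$, so $R'\le CR^m$ almost everywhere. As $R$ increases, this gives $R(t)/2\le CR(t)^m(t-t_0)$. Lemma \ref{disc}, applied to the disc in $K_{t_0}$, now yields
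\[
U(\cdot,t)\ge C^{-1}R(t)^m(t-t_0)\ge R(t)/C.\qedhere
\]
\end{proof}

\section{Higher regularities}\label{sec:4}
We return to the normalised flow. Both estimates of this section rest on the following computation.

\begin{lem}\label{test}
Let $A>0$ and $\tau_0>0$, and let $v$ be positive and smooth near $(x_0,\tau_0)$. Suppose that
\begin{equation}\label{w}
w=\log\frac vu+\frac A2\rho^2
\end{equation}
has a maximum at $(x_0,\tau_0)$ among nearby points with $\tau\le\tau_0$. Then, at this point,
\begin{equation}\label{key}
0\le\frac{\heat v}{v}-\T+(1-A\rho^2)\eta+C(1+A)\Phi+\sum_i\Phi^{ii}\big(Y_i-A\lambda_i^2\big),
\end{equation}
where $Y_i=v_i^2/v^2-u_i^2/u^2$. Moreover $Y_i\le A^2C_0^2\lambda_i^2$.
\end{lem}
\begin{proof}
Inequality \eqref{key} follows from $\heat w\ge0$ by \eqref{ev-u}, \eqref{ev-rho} and Theorem \ref{lower}. The equation $\nabla w=0$ reads $v_i/v=u_i/u-A\lambda_iu_i$. Hence $Y_i=A^2\lambda_i^2u_i^2-2A\lambda_iu_i^2/u\le A^2C_0^2\lambda_i^2$.
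\end{proof}

\subsection{The upper bound of the speed}
\begin{lem}\label{speed}
Along \eqref{nflow}, $\Phi\le C$.
\end{lem}
\begin{proof}
Take $v=\Phi$ and $A=1/(2C_0^2)$ in \eqref{w}, and maximise $w$ over $\Sn\times[0,\tau_1]$, where $\tau_1<\tau^*$. By Theorem \ref{lower} it suffices to bound $\Phi$ at the maximum point, and we may assume that this point has positive time. Since $m>1$ and $\eta>0$, Lemma \ref{test} and \eqref{ev-Phi} give
\[
0\le(1-m-A\rho^2)\eta+C\Phi-\frac A2\sum_i\Phi^{ii}\lambda_i^2\le C\Phi-\frac A2\Phi^{nn}\lambda_n^2 .
\]
The number $\lambda_i\s_{k-1}(\lambda|i)=\s_k-\s_k(\lambda|i)$ is largest for $i=n$, so $\Phi^{nn}\lambda_n\ge m\Phi/n$ by \eqref{euler}. Hence $\lambda_n\le C$, and so $\Phi\le C$, at the maximum point.
\end{proof}

\subsection{The bounds of the principal radii}
The last sum in the next inequality is what allows us to take $A$ large in Lemma \ref{test}.

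\begin{lem}\label{alg}
At a positive definite matrix $\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, every symmetric matrix $B$ satisfies
\[
\s_k^{ij,ab}B_{ij}B_{ab}+2\sum_{i,j}\frac{\s_k^{ii}B_{ij}^2}{\lambda_j}\ \ge\ \frac{k+1}{k\,\s_k}\Big(\sum_i\s_k^{ii}B_{ii}\Big)^2+\frac2{\lambda_1}\sum_{j>1}\s_k^{jj}B_{1j}^2 .
\]
\end{lem}
\begin{proof}
The first term equals $\sum_{i\ne j}\s_{k-2}(\lambda|ij)(B_{ii}B_{jj}-B_{ij}^2)$, with $\s_{-1}=0$. For $i<j$ we have $\s_k^{ii}\ge\lambda_j\s_{k-2}(\lambda|ij)$, so the coefficient of $2B_{ij}^2$ on the left is
\[
-\s_{k-2}(\lambda|ij)+\frac{\s_k^{ii}}{\lambda_j}+\frac{\s_k^{jj}}{\lambda_i}\ge\frac{\s_k^{jj}}{\lambda_i}>0.
\]
The pairs with $i=1$ give the last sum in the statement.

For the diagonal entries put $\xi_i=B_{ii}/\lambda_i$. For each $k$-element set $I\subset\{1,\dots,n\}$ put $\lambda_I=\prod_{i\in I}\lambda_i$ and $\xi_I=\sum_{i\in I}\xi_i$. By two applications of the Cauchy-Schwarz inequality, the diagonal entries contribute
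\[
\sum_I\lambda_I\Big(\xi_I^2+\sum_{i\in I}\xi_i^2\Big)\ge\frac{k+1}k\sum_I\lambda_I\xi_I^2\ge\frac{k+1}{k\,\s_k}\Big(\sum_I\lambda_I\xi_I\Big)^2 .
\]
Finally, $\sum_I\lambda_I\xi_I=\sum_i\s_k^{ii}B_{ii}$.
\end{proof}

\begin{lem}\label{radii}
Along \eqref{nflow}, $1/C\le\lambda_1\le\lambda_n\le C$.
\end{lem}
\begin{proof}
Take $A=2/c_0^2$, and let $(x_0,\tau_0)$ be a maximum point of $-\log(\lambda_1u)+A\rho^2/2$ on $\Sn\times[0,\tau_1]$, where $\tau_1<\tau^*$. For the lower bound it suffices to estimate $\lambda_1$ at this point, and we may assume $\tau_0>0$.

Extend the frame vector $e_1$ by parallel transport along the geodesics from $x_0$, independently of time, and put $v=b^{-1}(e_1,e_1)$. Then $v\le1/\lambda_1$, with equality at $(x_0,\tau_0)$, so Lemma \ref{test} applies to $v$. We compute at this point, writing $B_{ij}=b_{ij1}$. Differentiating the inverse matrix gives
\[
v_i=-v^2B_{1i},\qquad v_{ii}=-v^2\Big(b_{11ii}-2\sum_j\frac{B_{ij}^2}{\lambda_j}\Big),\qquad \partial_\tau v=\eta v-v^2(\Phi_{11}+\Phi).
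\]
By \eqref{euler} and \eqref{ricci},
\begin{equation}\label{ev-v}
\heat v=(\T+\eta)v-v^2Q,\qquad Q=\Phi_{11}-\sum_i\Phi^{ii}b_{ii11}+(m+1)\Phi+2\sum_{i,j}\frac{\Phi^{ii}B_{ij}^2}{\lambda_j}.
\end{equation}

Recall that $\Phi=f^{m+1}\s_k^\alpha$. Put $y=f_1/f$ and $z=\nabla_1\s_k/(k\s_k)$, so that $(\log\Phi)_1=(m+1)y+mz$. From $\Phi_{11}/\Phi=(\log\Phi)_{11}+((\log\Phi)_1)^2$ we get
\begin{align*}
\frac Q\Phi={}&(m+1)\frac{f_{11}+f}{f}-(m+1)y^2-mkz^2+\big((m+1)y+mz\big)^2\\
&+\frac\alpha{\s_k}\Big(\s_k^{ij,ab}B_{ij}B_{ab}+2\sum_{i,j}\frac{\s_k^{ii}B_{ij}^2}{\lambda_j}\Big).
\end{align*}
By \eqref{cond}, the first term is at least a constant $\theta>0$ depending only on $\psi$ and $m$. By Lemma \ref{alg}, the second line is at least $m(k+1)z^2+2v\Phi^{-1}\sum_{i>1}\Phi^{ii}B_{1i}^2$. The terms in $y$ and $z$ then add up to $m(m+1)(y+z)^2\ge0$. So \eqref{ev-v} yields
\begin{equation}\label{sub}
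\frac{\heat v}{v}\le\T+\eta-\frac{\theta\Phi}{\lambda_1}-2\sum_{i>1}\Phi^{ii}\frac{v_i^2}{v^2}.
\end{equation}

Insert \eqref{sub} into \eqref{key}. For $i>1$ the terms $\Phi^{ii}Y_i$ are absorbed by the last sum in \eqref{sub}, because $Y_i\le v_i^2/v^2$. For $i=1$, Lemma \ref{test} and \eqref{euler} give $\Phi^{11}Y_1\le C\Phi^{11}\lambda_1^2\le C\Phi\lambda_1$. Since $A\rho^2\ge2$, we obtain
\[
0\le(2-A\rho^2)\eta+\Phi\Big(C+C\lambda_1-\frac\theta{\lambda_1}\Big)\le\Phi\Big(C+C\lambda_1-\frac\theta{\lambda_1}\Big).
\]
Dividing by $\Phi>0$ shows that $\lambda_1\ge1/C$ at $(x_0,\tau_0)$, and hence everywhere. The upper bound follows from $\lambda_1^{k-1}\lambda_n\le\s_k$ and Lemma \ref{speed}.
\end{proof}

\begin{cor}\label{long}
We have $T^*<\infty$ and $\tau^*=\infty$. For every $l$, the norm $\|u(\cdot,\tau)\|_{C^l}$ is bounded independently of $\tau$.
\end{cor}
\begin{proof}
By Theorem \ref{lower} and Lemma \ref{radii}, $u$ is bounded in $C^2(\Sn)$, the functions $\Phi$, $\eta$ and $\partial_\tau u$ are bounded, and $\mathcal L$ is uniformly elliptic. As $\s_k^\alpha$ is not concave, we pass to higher derivatives in two steps, as in \cite{And04}. Only times away from $0$ need to be considered.

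First, \eqref{ev-Phi} is a linear, uniformly parabolic equation for $\Phi$ with bounded coefficients. The Krylov-Safonov estimate \cite{Lie96} gives a uniform H\"older bound for $\Phi$. Second, at each time $u$ solves
\[
\s_k^{1/k}(W_u)=(\Phi/\psi)^{1/m}.
\]
This equation is concave and uniformly elliptic on the range of $W_u$, and its right side is uniformly H\"older continuous. The Evans-Krylov-Caffarelli estimate \cite[Theorems 6.6 and 8.1]{CC95} therefore bounds $u(\cdot,\tau)$ in $C^{2,\beta}$ for some $\beta\in(0,1)$. Since $u$ is Lipschitz in time, interpolation shows that $\nabla^2u$ is also uniformly H\"older continuous in time. Schauder estimates \cite{Lie96} for the spatial derivatives of \eqref{nflow} now give all higher bounds.

At a minimum point of $U$ we have $W_U\ge(\min U)g$. Hence $(\min U)'\ge(\min U)^m/C$ almost everywhere, and $m>1$ forces $T^*<\infty$.

Suppose that $\tau^*<\infty$. As $0<d\log s/d\tau=\eta\le C$, the factor $s$ stays between positive constants. Then $U=su$ is bounded in every $C^l$ and its principal radii are bounded below. So $U(\cdot,t)$ has a smooth, uniformly convex limit as $t\to T^*$, and the flow continues past $T^*$. This contradicts maximality.
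\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:5}
In view of Corollary \ref{long}, only convergence and uniqueness remain. Since $\J$ is positive and nonincreasing, there are times $\tau_j\to\infty$ at which $d\J/d\tau\to0$. After passing to a subsequence, $u(\cdot,\tau_j)$ converges smoothly to an even function $u_\infty>0$ with $W_{u_\infty}>0$ and $V(u_\infty)=1$. The integral in \eqref{dJ} vanishes for $u_\infty$, so $u_\infty$ solves \eqref{lp} for some $c>0$.

Now let $u$ be any positive smooth solution of \eqref{lp}, for any positive constant, with $V(u)=1$. Then $W_u\in\Gamma_k$, because $W_u>0$ at a minimum point of $u$ and $\s_k(W_u)>0$ everywhere. By \eqref{lp}, the probability measure $d\omega=u\,\s_k(W_u)\,d\mu$ equals $\tilde\psi u^p\,d\mu/\J(u)$. If $v>0$ is smooth, $W_v\in\Gamma_k$ and $V(v)=1$, then \eqref{AF} and H\"older's inequality give
\begin{equation}\label{min}
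1\le\int_{\Sn}\frac vu\,d\omega\le\Big(\int_{\Sn}\Big(\frac vu\Big)^pd\omega\Big)^{1/p}=\Big(\frac{\J(v)}{\J(u)}\Big)^{1/p}.
\end{equation}
If $\J(v)=\J(u)$, then $v/u$ is constant because $p>1$, and so $v=u$. Thus $u$ is the unique minimiser of $\J$ among all such $v$.

In particular, $u_\infty$ is the only positive smooth solution with $V=1$, and every positive smooth solution is a multiple $a u_\infty$. This multiple solves \eqref{lp} with constant $a^{k+1-p}c$. Since $p\ne k+1$, the solution with constant $c$ is unique.

Finally, let $v$ be any subsequential limit of $u(\cdot,\tau)$ as $\tau\to\infty$. Then $v>0$, $W_v>0$ and $V(v)=1$, and $\J(v)=\J(u_\infty)$ by Lemma \ref{mono}. The equality case of \eqref{min} gives $v=u_\infty$. By the compactness in Corollary \ref{long}, $u(\cdot,\tau)\to u_\infty$ in $C^\infty(\Sn)$. \qed

\end{document}
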